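\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Rare splittings of the thermal packet in the Sinai model: \\ exact asymptotics, and failure of universality for arithmetic disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent Sinai walkers in one sample normally stay close together, and their mean distance is governed by rare samples in which the thermal packet splits. For every uniformly elliptic i.i.d.\ Sinai environment, we determine rigorously the statistics of these splittings at order $1/\ln t$. If the random potential is non-arithmetic, with variance $2\sigma$ per site, the averaged thermal width is asymptotic to $\frac{190+272\ln 2}{315}\sigma^{-2}(\ln t)^3$. This proves the $(\ln t)^3$ law predicted by strong disorder renormalization. If the potential takes its values in $d\mathbb Z$, the universality expected from that approach fails: the amplitude is a periodic function of $\ln t$, which we express through the partition function of the Golosov valley. For the usual two-valued environment and all disorder strengths outside a discrete set, we prove that the width divided by $(\ln t)^3$ has no limit.
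\end{abstract}
\maketitle

\section{Introduction}

In disordered systems, an averaged observable may be dominated by samples of vanishing probability, about which limit theorems for typical samples say nothing. The thermal width of the Sinai model, reviewed in \cite{review}, is a basic example. We address two questions. What exactly are the statistics of the samples that dominate it? Do they depend on the microscopic disorder only through its variance?

\subsection{Sinai model: potential and thermal packet}

The walker starts at $0$. It jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. The variables $\xi_x=\ln[(1-\omega_x)/\omega_x]$ are i.i.d.\ and satisfy Sinai's assumptions
\begin{equation}
|\xi_x|\le B,\qquad \overline{\xi_x}=0,\qquad \overline{\xi_x^2}=2\sigma>0 .
\label{hyp}
\end{equation}
The potential is defined by $U(0)=0$ and $U(x)-U(x-1)=\xi_x$. Thermal averages are written $\langle\cdot\rangle$, and disorder averages are written with an overline or with $\mathbb E$. We put
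\[
\Gamma=\ln t,\qquad \ell=\Gamma^2/\sigma,\qquad X_i=x_i(t)/\ell ,
\]
where $x_1(t),\dots,x_k(t)$ are independent walkers in the same sample. The disorder is \emph{arithmetic} if $\xi_x\in d\mathbb Z$ almost surely for some $d>0$. In that case $d$ denotes the largest such number.

\subsection{Earlier work: typical samples and rare samples}

For typical samples, Sinai \cite{sinai} proved that $X_1-X_2\to0$, and Golosov \cite{golosov} proved localization at a finite distance. The limit law of $X_1$ is Kesten's law \cite{kesten}. Quantitative forms of localization were obtained in \cite{andreoletti,bovier,DGP}. In particular, Devulder, Gantert and P\`ene \cite{DGP} confine the walker to the low parts of several valleys with probability $1-\Gamma^{-2+\epsilon}$. They do so by coupling $U$ to a Brownian motion and using its extrema, as we shall. Devulder \cite{devulder} proved the annealed local limit theorem and announced a study of rates of localization. These results do not give the probability that the packet splits, nor the way its mass is then shared.

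Rare samples were analysed by Le Doussal, Monthus and Fisher \cite[Sec.~VI]{LMF} with the strong disorder renormalization group (RG); see also \cite{laloux,ML}. They identified three mechanisms, each of probability of order $1/\Gamma$:

(a) two nearly degenerate minima in one valley;

(b) two nearly degenerate maxima on either side of the starting point;

(c) a barrier close to $\Gamma$.

\noindent They deduced that the thermal width grows as $\Gamma^3$, estimated the prefactors, and discussed the two-time crossover. The three mechanisms, and the weight functions (\ref{weights}) below, are theirs. Their calculation is not a proof. It treats the energy mismatch as uniformly distributed on the scale of the temperature, and so gives amplitudes that depend only on $\sigma$. We neither use nor compare with their numerical prefactors. In simulations of a two-valued model, Chave and Guitter \cite{chave} observed the $\Gamma^3$ growth, as well as oscillations at low temperature and finite times.

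We know of no earlier proof of the $\Gamma^3$ law. The difficulty is that the splitting depends on energy differences of order one, whereas the best coupling of $U$ to a Brownian motion has errors of order $\ln\Gamma$. We overcome this by randomizing the coupled potential in two ways that preserve its law. For arithmetic disorder the mismatch turns out not to be uniform, and the leading amplitude changes.

The results are stated in Section \ref{results}. They are proved in Sections \ref{landscape}--\ref{amplitudes}.

\section{Statistics of the split packet: results}
\label{results}

\subsection{Positions of the two sub-packets}

Let $\zeta,\zeta',\chi$ be independent positive variables, with $\zeta'$ distributed as $\zeta$, and let $\Pi$ be a measure on $]0,\infty[$. They are specified by the transforms familiar from the RG fixed point:
\begin{equation}
\mathbb E e^{-q\zeta}=\frac1{\cosh\sqrt q},\qquad
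\mathbb E e^{-q\chi}=\frac{\sqrt q}{\sinh\sqrt q},\qquad
\int(1-e^{-ql})\,\Pi(dl)=\sqrt q\coth\sqrt q-1 .
\label{laplace}
\end{equation}
We define three measures on pairs of positions $(u,u')$:
\begin{eqnarray}
\nu_a(\Phi)&=&\mathbb E\int\Pi(dl)\int_{-\zeta}^{l+\zeta'}\Phi(-y,\,l-y)\,dy,\nonumber\\
\nu_b(\Phi)&=&\mathbb E\int\Pi(dl)\int_0^l\Phi(-\zeta-y,\,l+\zeta'-y)\,dy,\label{nu}\\
\nu_c(\Phi)&=&\mathbb E\int_{-\zeta}^{\chi}\big[\Phi(-y,\,\chi+\zeta'-y)+\Phi(y,\,y-\chi-\zeta')\big]dy .\nonumber
\end{eqnarray}

\subsection{Weights of the two sub-packets}

The weight of $u$ is a function of a mismatch $z$:
\begin{equation}
p_a(z)=p_b(z)=\frac1{1+e^z},\qquad p_c(z)=\exp(-e^z).
\label{weights}
\end{equation}
The mismatch is distributed according to a measure $\mu_\alpha$, $\alpha\in\{a,b,c\}$. For non-arithmetic disorder, $\mu_\alpha(dz)=dz$.

For arithmetic disorder we need the Golosov valley, in Tanaka's construction \cite{tanaka}. A \emph{left excursion} is the path of $U$ on $[0,n]$, where $n$ is the first positive integer with $U(n)<0$. A \emph{right excursion} is its path on $[-n,0]$, where $n$ is the first positive integer with $U(-n)\le0$. Concatenate independent left excursions $\dots,e_2,e_1$ ending at $(0,0)$, and independent right excursions $e_1',e_2',\dots$ starting there. Call the resulting path $Y$, and set
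\[
Z=\sum_{x\in\mathbb Z}e^{-Y(x)}\in[1,\infty[ .
\]
Let $Z_*$ be the same variable for the potential $-U$. Take $Z$, $Z_*$ and copies $\tilde Z,\tilde Z_*$ all independent. Then
\begin{equation}
\int g\,d\mu_\alpha=d\sum_{j\in\mathbb Z}\mathbb E\,g(\vartheta_\alpha+jd),\qquad
\vartheta_a=\ln\frac{Z}{\tilde Z},\quad
\vartheta_b=\ln\frac{Z_*}{\tilde Z_*},\quad
\vartheta_c=\ln\frac{t}{2ZZ_*}.
\label{mu}
\end{equation}

\subsection{Main theorem}

We call $f:\mathbb R^k\to\mathbb R$ \emph{admissible} if it vanishes when all its arguments are equal, and if for some $s\in\,]1/2,1]$
\[
|f(X)-f(X')|\le C|X-X'|^s(1+|X|+|X'|)^C .
\]
Let $f[u,u';p]$ be the mean of $f$ when its arguments are independent, each equal to $u$ with probability $p$ and to $u'$ otherwise.

\medskip\noindent{\bf Theorem 1.} {\it Under (\ref{hyp}), for every admissible $f$, as $t\to\infty$,}
\begin{equation}
\Gamma\;\overline{\langle f(X_1,\dots,X_k)\rangle}
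=\sum_{\alpha=a,b,c}\int\nu_\alpha(du,du')\int\mu_\alpha(dz)\,f[u,u';p_\alpha(z)]+o(1).
\label{main}
\end{equation}

This covers all moments $|X_1-X_2|^\gamma$ with $\gamma>1/2$. At $\gamma=1/2$ the right-hand side diverges, because $\Pi$ has a density of order $l^{-3/2}$ near $0$.

\subsection{Thermal width, aging and oscillations}

Let $V(t)=\overline{\langle x^2(t)\rangle-\langle x(t)\rangle^2}$ be the thermal width.

\medskip\noindent{\bf Theorem 2.} {\it For non-arithmetic disorder, and for fixed $y>0$ and $\theta>1$,}
\begin{eqnarray}
V(t)&\sim&\frac{190+272\ln2}{315}\,\frac{\Gamma^3}{\sigma^2},\label{width}\\
\overline{\langle|x_1(t)-x_2(t)|\rangle}&\sim&\frac{68+82\ln2}{45}\,\frac{\Gamma}{\sigma},\label{dist}\\
\overline{\langle{\bf 1}_{|X_1-X_2|>y}\rangle}&\sim&\frac2\Gamma\,\big(\nu_a+\nu_b+(\ln 2)\nu_c\big)(|u-u'|>y),\label{tail}\\
\overline{\langle[x(\lfloor\theta t\rfloor)-x(t)]^2\rangle}&\sim&\frac{36+272\ln\theta}{315}\,\frac{\Gamma^3}{\sigma^2}.\label{aging}
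\end{eqnarray}

\noindent{\bf Theorem 3.} {\it For arithmetic disorder,}
\begin{equation}
\frac{\sigma^2V(t)}{\Gamma^3}=\frac{18J_a+172J_b+272J_c(t)}{315}+o(1).
\label{widthJ}
\end{equation}
{\it Here, with $\kappa$ running over the non-zero multiples of $2\pi/d$, and $\Gamma_{\rm E}$ denoting Euler's function,}
\begin{eqnarray}
J_a&=&1+\sum_\kappa\frac{\pi\kappa}{\sinh\pi\kappa}\,|\mathbb EZ^{i\kappa}|^2,\qquad
J_b=1+\sum_\kappa\frac{\pi\kappa}{\sinh\pi\kappa}\,|\mathbb EZ_*^{i\kappa}|^2,\nonumber\\
J_c(t)&=&\ln2+\sum_\kappa(1-2^{i\kappa})\,\Gamma_{\rm E}(-i\kappa)\;\mathbb EZ^{-i\kappa}\;\mathbb EZ_*^{-i\kappa}\;(t/2)^{i\kappa}.
\label{J}
\end{eqnarray}
{\it Suppose that $\xi_x=\pm d$. Then for all $d$ outside a bounded set with no accumulation point in $]0,\infty[$, the ratio (\ref{widthJ}) has no limit. Moreover, the mean of its periodic amplitude over a period in $\ln t$ is strictly larger than the constant in (\ref{width}).}

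\section{Rare configurations of the Brownian landscape}
\label{landscape}

\subsection{Scales}

We use the scales
\[
\lambda=\ln\Gamma,\qquad K=\lambda^7,\qquad N=e^{\lambda^{1/2}},\qquad D=e^{\lambda^{2/3}},\qquad H=\Gamma-D,
\]
and the window $\Lambda=[-K\Gamma^2,K\Gamma^2]$. In the list $K,N,D,\Gamma$, each term dominates every power of the preceding one. A quantity is \emph{negligible} if it is $O(\Gamma^{-n})$ for all $n$. The positive constants $c,C$ may change from line to line. Positions are rounded to integers where needed.

The walker can be confined to $\Lambda$ as follows. If $0\le i<j$, it reaches $j+1$ before time $t$ with probability at most $te^{U(i)-U(j)}$. For $v\ge2$, an interval of length $v^2\Gamma^2$ carries a rise of $U$ of at least $v\Gamma$ with probability at least $c$. Using $\lfloor v\rfloor$ such intervals on each side of $0$, the averaged probability of leaving $[-v^3\Gamma^2,v^3\Gamma^2]$ before time $t$ is at most $Ce^{-cv}$. Trajectories leaving $\Lambda$ therefore contribute negligibly to (\ref{main}). On the other trajectories $|f|\le K^C$. \emph{We may thus discard any set of samples whose probability is $o(K^{-C}\Gamma^{-1})$ for all $C$.}

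\subsection{Slopes and excursions}

Let $W$ be a two-sided Brownian motion with variance $2\sigma$ per unit length. An $H$-minimum is a point from which $W$ rises by $H$ on both sides before going lower. The $H$-maxima are defined symmetrically. The paths between consecutive $H$-extrema are called \emph{slopes}. We use the theorem of Neveu and Pitman \cite{NP}, in the form given by the Williams and It\^o decompositions \cite{RY}.

$\bullet$ The $H$-extrema form a stationary alternating renewal process, and the minima have density $\sigma/H^2$. Under the Palm law $\mathbb P^0$ the slopes are independent. Up to sign and direction of reading, they have the same law. The stationary law is recovered by integrating the position of the origin over two consecutive slopes, with weight $(\sigma/H^2)\,dy$.

$\bullet$ A slope has height $H(1+\eta)$, where $\eta$ is exponential with mean one. Read it from either end. Given $\eta$, its excursions from the running extremum, indexed by the level $v\in[0,H(1+\eta)]$, form a Poisson process of intensity
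\begin{equation}
dv\;{\bf n}(de)\,{\bf 1}\{{\rm depth}(e)<\min(v,H)\}.
\label{poisson}
\end{equation}
The It\^o measure is normalized by ${\bf n}({\rm depth}>y)=1/y$, so that ${\bf n}({\rm length}>y)=(\pi\sigma y)^{-1/2}$.

$\bullet$ In units of $H^2/\sigma$, the length of a slope is distributed as $\zeta$. Given $\eta$, it is distributed as $\chi+T_\eta$, where $T$ is an independent subordinator with L\'evy measure $\Pi$. The measure $\Pi$ is the distribution of the length under ${\bf n}$, restricted to depth less than $H$.

\subsection{Good samples}

Label the $H$-extrema $b_j$ so that $b_{-1}\le0<b_1$ are consecutive minima. The valley of a minimum $b_j$ is $[b_{j-1},b_{j+1}]$. Let $m\in\{b_{-1},b_1\}$ be the minimum whose valley contains $0$. Set
\[
A_j=\{y\in[b_{j-1},b_{j+1}]:|W(y)-W(b_j)|\le D\},\qquad \rho_j=\max_{y\in A_j}|y-b_j| ,
\]
and let $I(y)=[y-\Gamma^{5/3},y+\Gamma^{5/3}]$.

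Read a slope towards its end $b_j$. An excursion is \emph{terminal} if its level is within $D$ of that of $b_j$. The part of $A_j$ on this slope lies in the span of the terminal excursions. A terminal excursion is \emph{wide} if its length exceeds $\Gamma^{3/2}$, and \emph{long} if its length exceeds $\Gamma^{7/4}$. For a long excursion, the \emph{twin} of $b_j$ is the point on that slope whose distance from $b_j$ equals the length of the excursion.

A slope is \emph{critical} if its height is at most $\Gamma+D=H+2D$. A \emph{defect} is a wide excursion or a critical slope, among the eight slopes between $b_{-4}$ and $b_4$. The sample is \emph{good} if the following four conditions hold.

(G1) $[b_{-4},b_4]\subset\frac12\Lambda$, and $W$ oscillates by less than $H/2$ on each subinterval of $\Lambda$ of length $\ell/\sqrt N$.

(G2) There is at most one defect.

(G3) At each end of the eight slopes, the terminal excursions that are not wide have total length at most $\lambda^2\Gamma^{3/2}$. A wide excursion stays at depth more than $D$, except within $\Gamma^{3/2}$ of its endpoints.

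(G4) Either $0$ is at distance more than $2$ from the convex hull of $A_0$, or $b_0$ has a twin $b_0'$ and $0$ lies between $I(b_0)$ and $I(b_0')$.

\medskip\noindent{\bf Lemma 1.} {\it The sample is good with probability at least $1-\Gamma^{-9/8+o(1)}$. For $|j|\le3$ and $1\le y\le\Gamma^2$, we have $\mathbb P(\rho_j>y)\le\Gamma^{o(1)}y^{-1/2}$. A long excursion or a critical slope is present among the eight slopes with probability at most $\Gamma^{-7/8+o(1)}$.}

\medskip\noindent{\it Proof.} Slope lengths have exponential tails and oscillations have Gaussian tails, so (G1) fails with negligible probability. On (G1), an event depending only on the slopes has probability at most $CK$ times its Palm probability.

Given the height of a slope, the terminal excursions at one end are dominated by a Poisson process of intensity $D\,{\bf n}$. Their total length thus exceeds $y$ with Palm probability at most $CD/\sqrt y$. A slope is critical with Palm probability at most $2D/H$. This proves the last two assertions.

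Now read a non-critical slope upwards. An excursion at a level $v>H+D$ does not come down to level $D$. The terminal excursions of the lower end are therefore determined by the levels $v\le H+D$, and those of the upper end by the levels $v>H+D$. So the two ends are independent given the height. Distinct slopes are independent as well, and (G2) fails with probability at most $\Gamma^{-3/2+o(1)}$.

Write $L=\Gamma^{3/2}$. The total length $T'$ of the non-wide terminal excursions at one end satisfies $\mathbb E^0e^{T'/L}\le e^{CD/\sqrt L}$. Hence $T'>\lambda^2L$ has negligible probability. Next apply the Markov property to an excursion, at the first time after $L$ at which its depth is at most $D$. The ${\bf n}$-measure of the excursions violating (G3) is then at most $CL^{-1/2}\cdot DL^{-1/2}$. So (G3) fails with probability at most $\Gamma^{-3/2+o(1)}$.

Finally, assume (G1)--(G3). If $b_0$ has no twin, then $\rho_0\le2\Gamma^{7/4}$. The failure of (G4) then has probability at most
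\[
C\Gamma^{-2}\,\mathbb E^0[2+\min(\rho_0,2\Gamma^{7/4})]\le CD\Gamma^{-9/8}.
\]
If $b_0$ has a twin, failure requires $0\in I(b_0)\cup I(b_0')$. This has probability at most $C\Gamma^{-2+5/3}D\Gamma^{-7/8}$, which is smaller. $\square$

\section{Dynamics in a good sample}
\label{dynamics}

\subsection{The three types of splitting}

In a good sample we distinguish three cases, which are exclusive by (G2). Each involves two \emph{tied points} $y_1,y_2$ and two \emph{destinations} $m_1,m_2$. For a potential $U$, put $\Sigma_i^\pm=\sum_{y\in I(y_i)}e^{\pm U(y)}$.

(a) The minimum $m$ has a twin. The points $y_1<y_2$ are $m$ and its twin, $m_i=y_i$, and $z=\ln(\Sigma_2^-/\Sigma_1^-)$.

(b) The maximum $b_0$ has a twin and $0$ lies between them. These two points are $y_1<y_2$, the destinations are $(m_1,m_2)=(b_{-1},b_1)$, and $z=\ln(\Sigma_1^+/\Sigma_2^+)$.

(c) A slope ending at $m$ is critical. Then $y_1=m_1=m$, the point $y_2$ is the top of that slope, $m_2$ is the next minimum beyond it, and $z=\Gamma-\ln(2\Sigma_1^-\Sigma_2^+)$.

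\noindent By (G3), each set $A_j$ involved lies within $o(\Gamma^{5/3})$ of $b_j$ or of its twin.

\medskip\noindent{\bf Lemma 2.} {\it Let $W$ be good. Let $U$ have increments bounded by $B$, with $|U-W|\le D/100$ on $\Lambda$. The following holds up to uniformly negligible errors. In case $\alpha\in\{a,b,c\}$, the position $x(t)$ lies in $I(m_1)$ with probability $p_\alpha(z)$, and in $I(m_2)$ with probability $1-p_\alpha(z)$. If none of the cases occurs, $x(t)$ is within $\rho_j+2$ of $m=b_j$.}

\subsection{Proof of Lemma 2}

\subsubsection{Basic estimates}

The walk is reversible. The bond $(y,y+1)$ has resistance $e^{U(y)}$, and the site weights are $\pi(y)=e^{-U(y-1)}+e^{-U(y)}$. Let $R(y,y')$ be the resistance between two sites, and let $m(y)$ be the bottom of the valley of $y$. Between $y$ and $m(y)$, the function $W$ stays below $W(y)+H$. Hence
\begin{equation}
\sum_{y\in[b_{-4},b_4]}\pi(y)R(y,m(y))\le\Theta:=te^{-0.9D}.
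\label{theta}
\end{equation}

The mean time spent at $y$ before hitting $m(y)$ is at most $\pi(y)R(y,m(y))$. So, up to a negligible probability, the walker hits $\{b_{-1},b_1\}$ before time $te^{-D/2}$. It hits $b_{-1}$ first with probability $R(0,b_1)/R(b_{-1},b_1)$. Bonds outside $A_0$ contribute negligibly to this ratio. By (G4), the ratio is $p_b(z)$ in case (b), and in all other cases the walker hits $m$ first.

For a walker started at a minimum $b_j$ we have two further bounds. First, it reaches the top $b$ of an adjacent slope within time $O(t)$ with probability $O(t/[\pi(b_j)R(b_j,b)])$. This is negligible if the slope is not critical. Second, by reversibility, it is at $y$ at a given time with probability at most $\pi(y)/\pi(b_j)$. The sum of this bound over the sites of the valley at distance more than $2$ from $A_j$ is negligible.

These estimates settle case (b), and also the situation where no case occurs.

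\subsubsection{Case (a): equilibrium inside the valley}

Both slopes are non-critical, so we may reflect the walk at the ends of the valley. Let $\cal E$ be the Dirichlet form. The Cauchy--Schwarz inequality and (\ref{theta}) give
\[
\sum_y\pi(y)[\phi(y)-\phi(m)]^2\le\Theta\,{\cal E}(\phi,\phi).
\]
The spectral gap is thus at least $1/\Theta$. The spectrum is symmetric, so all eigenvalues other than $\pm1$ have modulus at most $1-1/\Theta$.

Start the walker within distance $2$ of $A_j$, where $b_j=m$. After any time of order $t$, its law is proportional to $\pi$ on the appropriate parity class, up to a negligible error. Each parity class gives $I(y_i)$ the weight $\Sigma_i^-$, up to negligible boundary terms. This yields $p_a(z)$.

\subsubsection{Case (c): exponential escape}

Reflect the walk at the top of the non-critical slope of $m$, and start it at $m$. Let $T$ be the hitting time of $m_2$, and let $R=R(m,m_2)$. Let $h(y)$ be the probability of hitting $m$ before $m_2$ from $y$, with $h(m)=1$.

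Cut the trajectory into cycles, each running from $m$ to the next visit to $\{m,m_2\}$. The number $G$ of cycles is geometric with parameter $q=1/(\pi(m)R)$, and $q$ is negligible. By reversibility, a cycle has mean duration $\beta=\sum_y\pi(y)h(y)/\pi(m)$. By (\ref{theta}) and the Markov property, the second moment of its duration is at most $4\beta\Theta$. Wald's identities give
\begin{equation}
\langle T\rangle=\tau':=R\sum_y\pi(y)h(y),\qquad
\big\langle(T/\tau'-qG)^2\big\rangle\le4\Theta/\tau' .
\label{wald}
\end{equation}

In the valley of $m$ we have $R(1-h(y))\le R(y,m)$, and beyond the top we have $Rh(y)=R(y,m_2)$. Therefore $|\tau'-R\,\pi({\rm valley})|\le\Theta$. Moreover $R\,\pi({\rm valley})$ equals $\tau:=2\Sigma_1^-\Sigma_2^+$, up to a negligible relative error.

If $\tau\le te^{-D/2}$, then both $e^{-t/\tau}$ and the probability of $T>t/2$ are negligible.

If $\tau>te^{-D/2}$, then (\ref{wald}) shows that $T>n$ has probability $e^{-n/\tau}$, with a negligible error uniformly in $n$. By reversibility, the walker is at $y$ at a given time before $T$ with probability at most $\pi(y)h(y)/\pi(m)$. The sum of this bound over the sites beyond the top is at most $\Theta q\le\Theta e^{D/20}/\tau$, which is negligible. So before $T$ the walker is found in $I(m)$.

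In both situations it is found in $I(m_2)$ after $T$, since neither slope of $m_2$ is critical. The initial delay, at most $te^{-D/2}$, has a negligible effect. As $e^{-t/\tau}=p_c(z)$, the lemma follows. $\square$

\section{Average over the samples: proof of Theorem 1}
\label{average}

\subsection{A randomized coupling}

Let $U_0$ have the law of the potential. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, it can be coupled to $W$ so that the maximal error on $[-n,n]$ exceeds $C\ln n+v$ with probability at most $Ce^{-cv}$. After discarding a negligible event, $|U_0-W|\le K$ on $2\Lambda$.

Take a grid of mesh $\Delta=\lfloor\Gamma^2/N\rfloor$ with an independent uniform offset. It cuts $\mathbb Z$ into \emph{boxes}. Let $\cal F$ be the $\sigma$-field generated by $W$, $U_0$ and the grid. We modify $U_0$ in two steps.

\emph{Shuffling.} In the arithmetic case, we permute some increments near the extrema of each box, as described in Section \ref{shuffle}. This gives a potential $U_1$ with the same law. In the non-arithmetic case, $U_1=U_0$.

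\emph{Insertion.} At each grid point, independently with probability $1/2$, we insert a new independent increment $\xi$ into the sequence of increments of $U_1$.

The resulting potential $U$ has exactly the required law, and we use it to compute (\ref{main}). Shuffling changes the potential by $O(K\sqrt D)$, and there are $O(NK)$ insertions in $\Lambda$. Hence $|U-W|\le D/100$ on $\Lambda$ for every outcome of the two steps, and Lemma 2 applies.

\subsection{Reduction to one mismatch}

We discard the samples that are not good, by Lemma 1. By Lemmas 1 and 2, the good samples outside the three cases contribute to $\overline{\langle f\rangle}$ at most
\[
\Gamma^{-2s+o(1)}\sum_{j=\pm1}\mathbb E\big[(2+\min(\rho_j,2\Gamma^{7/4}))^s\big]\le\Gamma^{-7/8-s/4+o(1)}=o(1/\Gamma).
\]
In the three cases, we replace each position in $I(m_i)$ by $m_i$. This costs $\Gamma^{-7/8-s/3+o(1)}=o(1/\Gamma)$.

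Since $f$ vanishes on the diagonal, $f[u,u';p_\alpha(z)]$ is a finite sum of terms $\Phi(u,u')g(z)$. Here $g=p_\alpha^i(1-p_\alpha)^{k-i}$ with $0<i<k$, the function $\Phi$ is continuous, and
\[
|g(z)|+|g'(z)|\le Ce^{-|z|},\qquad |\Phi|\le\Phi_*:=C|u-u'|^s(1+|u|+|u'|)^C .
\]
It remains to prove, for such a term, that
\begin{equation}
\Gamma\;\mathbb E\big[\Phi(m_1/\ell,m_2/\ell)\,g(z);\ {\rm case}\ \alpha\big]=\nu_\alpha(\Phi)\int g\,d\mu_\alpha+o(1).
\label{goal}
\end{equation}

\subsection{Average over the insertions}

Let $W_i$ be the relevant extreme value of $W$ on $I(y_i)$, that is, its minimum near a bottom and its maximum near a top. Define the Brownian mismatch by $\epsilon=W_1-W_2$ in cases (a) and (b), and by $\epsilon=\Gamma+W_1-W_2$ in case (c). Put $l=\sigma|y_1-y_2|/H^2$.

The probability that one of the cases occurs and that the grid comes within $2\Gamma^{5/3}$ of a tied point is at most $\Gamma^{-7/8-1/3+o(1)}$. We discard this event. Let $z_1$ be the value of $z$ computed with $U_1$. Then, up to a negligible error,
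\begin{equation}
z=z_1\mp S,\qquad |z_1-\epsilon|\le CK .
\label{zS}
\end{equation}
Here $S$ is the sum of the increments inserted between the tied points, and the sign depends on their order. Indeed, the insertions translate the dominant sites of $I(y_i)$ by only $O(NK)$, and add the same constant to all their energies. The second bound follows from the coupling and, in the arithmetic case, from Section \ref{shuffle}.

Given $\cal F$ and $U_1$, the variable $S$ is a sum of $M=|y_1-y_2|/\Delta+O(1)$ independent steps. Each step equals $0$ or a copy of $\xi$ with probability $1/2$, and has variance $\sigma$. Because of the atom at $0$, the step is non-lattice in the non-arithmetic case, and has maximal span $d$ in the arithmetic case. Define accordingly
\[
g^\sharp(y)=\int g(z)\,dz\qquad\hbox{or}\qquad g^\sharp(y)=d\sum_jg(y+jd).
\]
Let $\varphi_v$ be the centred Gaussian density of variance $v$. The local limit theorems of Stone and Gnedenko \cite{stone} give, uniformly in $y$ as $M\to\infty$,
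\begin{equation}
\mathbb E\,g(y\mp S)=\varphi_{\sigma M}(y)\,g^\sharp(y)+o(M^{-1/2}).
\label{llt}
\end{equation}
For all $M\ge0$ we also have
\begin{equation}
\mathbb E\,|g(y\mp S)|\le C(M+1)^{-1/2}e^{-c|y|/\sqrt{M+1}} .
\label{ub}
\end{equation}
To see this, split $S$ into two halves. If $S$ lies in a unit interval near $y$, one half is at least $|y|/2-1$ in modulus. Apply Hoeffding's inequality to that half, and the concentration bound $C(M+1)^{-1/2}$ to the other.

If $l>N^{-1/2}$, then $\sigma M\sim lN$ and $\sqrt M\gg K$. Combining (\ref{zS})--(\ref{ub}) gives, up to a negligible term,
\begin{equation}
\mathbb E[g(z)|{\cal F}]=\varphi_{lN}(\epsilon)\,\mathbb E[g^\sharp(z_1)|{\cal F}]+o(1)\,\frac{e^{-c|\epsilon|/\sqrt{lN}}}{\sqrt{lN}},
\label{smooth}
\end{equation}
with a uniform $o(1)$. Since $l\le CK$, the values $|\epsilon|>N$ contribute negligibly.

If $l\le N^{-1/2}$, which (G1) excludes in case (c), we use only (\ref{zS}) and (\ref{ub}). They bound $\mathbb E[|g(z)|\,|{\cal F}]$ by a function of $(l,\epsilon)$ whose integral over $\epsilon$ is at most $CK$.

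\subsection{Arithmetic disorder: average over the shuffles}
\label{shuffle}

\subsubsection{Construction}

Consider $U_0$ on one box. The part before its first minimum is a concatenation of left excursions $e_n,\dots,e_1$. The part after it is a concatenation of right excursions $e_1',\dots,e_{n'}'$. This is a bijection between paths and pairs of sequences of total length $\Delta$, and the probability of a path is the product of the probabilities of its excursions. Two facts follow.

(i) Given the unordered collections of excursions on the two sides, their orders are uniform.

(ii) The probability of any event is at most the sum, over $n,n'\le\Delta$, of its probability for $n$ and $n'$ independent excursions. In particular, uniformly negligible events remain negligible.

The maximum is treated in the same way, using $-U_0$. Let $r=\lceil\lambda^3\rceil$. We call the box \emph{regular} if both extreme values differ from both endpoint values by at least $\Delta^{1/4}$, and if the first $r^2$ excursions on each side of each extremum have length at most $\sqrt D$.

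In a regular box, divide these $r^2$ excursions into $r$ consecutive groups of $r$. Choose $j$ uniformly in $\{1,\dots,r\}$, and exchange group $1$ with group $j$ on both sides of the minimum. Do the same, independently, at the maximum and in every other regular box. This defines $U_1$.

The zone modified near the minimum lies below both endpoint values, and the zone modified near the maximum lies above them. So the two operations do not interfere. For each $j$, the exchange is an involution of the set of regular paths which permutes the increments. It therefore preserves the law.

Each site is displaced by $O(r^2\sqrt D)$, and the energy it carries changes by $O(r^2)=O(K)$. This gives the bounds on $|U_1-U_0|$ and on $|z_1-\epsilon|$ used above.

\subsubsection{The mismatch modulo $d$}

\noindent{\bf Lemma 3.} {\it In case $\alpha$, on $\{l>N^{-1/2},\ |\epsilon|\le N\}$ and outside an event that may be discarded, we have uniformly}
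\begin{equation}
\mathbb E[g^\sharp(z_1)|{\cal F}]=\int g\,d\mu_\alpha+o(1).
\label{phase}
\end{equation}

\noindent{\it Proof.} In the non-arithmetic case there is nothing to prove.

We first bound the probability that a box is irregular. The standard estimate $\mathbb P(\min_{[0,n]}U\ge-y)\le C(1+y)/\sqrt n$ shows that the endpoint condition fails with probability $O(\Delta^{-1/4})$. It also shows that an excursion is longer than $\sqrt D$ with probability $O(D^{-1/4})$. When $n,n'\ge\Delta^{1/4}/B$, Hoeffding's inequality and (ii) bound the proportion of such excursions by $CD^{-1/4}$, outside a negligible event. By (i), a box is thus irregular with probability at most $Cr^2D^{-1/4}\le D^{-1/5}$.

On the event of the lemma, the tied points lie in two boxes separated by at least one full box. Each of these two boxes lies in the slopes adjacent to its extremum, by (G1). Outside $I(y_i)$, the values of $W$ on the box differ from $W_i$ by at least $D-N$. So $\Sigma_i^\pm$ may be replaced by the sum over the whole box.

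Also, the relevant extreme values of $U_0$ on the two boxes differ by $0$ or $\Gamma$, up to $2N$. Given all the increments outside one intermediate box, this has probability at most $CN/\sqrt\Delta$. Summing over pairs of boxes, the probability that a tied box is irregular is at most
\[
C(NK)^2\,N^{3/2}\,D^{-1/5}\,\Gamma^{-1}.
\]
This event may be discarded.

In a regular box, let $Z^{(j)}$ be the partition function of the finite valley formed by the two groups numbered $j$. For independent excursions, the $Z^{(j)}$ are i.i.d.\ and converge in law to $Z$ as $r\to\infty$. By the Dvoretzky--Kiefer--Wolfowitz inequality, their empirical distribution function is within $\lambda^{-1/2}$ of the true one, except with probability $2e^{-2\lambda^2}$. Moreover each group rises by at least $cr$, except with probability $e^{-cr}$. By (ii), both properties hold in all regular boxes of $\Lambda$, outside a negligible event.

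After the exchange, the sum of $e^{-(U_1-\min U_1)}$ over the box is $Z^{(j)}+O(\Delta e^{-cr})$. Its law given $\cal F$ therefore converges uniformly to that of $Z$. The same holds at maxima, with $Z_*$. The two tied boxes are shuffled independently.

Finally, the extreme values of $U_1$ belong to $d\mathbb Z$, and $g^\sharp$ is Lipschitz and $d$-periodic. The definition of $z_1$ now gives (\ref{phase}), with $\mu_\alpha$ as in (\ref{mu}). $\square$

\subsection{Average over the Brownian landscape}

By (\ref{smooth}) and (\ref{phase}), it remains to average $\Phi\,\varphi_{lN}(\epsilon){\bf 1}_{l>N^{-1/2}}$, which depends only on $W$, and to bound the error terms.

We now drop the restriction to good samples. Instead we sum over all long excursions at $m$ in case (a), over those at $b_0$ with the origin between $b_0$ and its twin in case (b), and over the critical slopes of $m$ in case (c). The number of terms has Poisson tails, and the rescaled positions have exponential tails. So this change, and the restoration of the discarded events, cost $o(1/\Gamma)$. Lengths are now measured in units of $H^2/\sigma\sim\ell$.

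\emph{Case (a).} Here $|\epsilon|$ is the level of the long excursion above the minimum, and the sign of $\epsilon$ tells on which slope it lies. Apply the Mecke formula to (\ref{poisson}). Summing over this excursion amounts to adding an excursion of length $l$ to a valley with independent slopes of lengths $\zeta,\zeta'$. The intensity is $H^{-1}d\epsilon\,\Pi(dl)$.

Place the tied points at $0$ and $l$. The Palm formula then integrates the origin over $[-\zeta,l+\zeta']$. The intensity of the configurations is therefore $H^{-1}d\epsilon\,d\nu_a$, with three restrictions: $|\epsilon|\le D$, the excursion is long, and its depth is less than the height of its slope minus $|\epsilon|$.

\emph{Case (b).} The same computation applies at a maximum. The origin now ranges over $[0,l]$, and the destinations are $-\zeta$ and $l+\zeta'$. This gives $H^{-1}d\epsilon\,d\nu_b$, with the same restrictions.

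In both cases put $\epsilon=w\sqrt N$, so that $\varphi_{lN}(\epsilon)d\epsilon=\varphi_l(w)dw$. The restrictions disappear as $t\to\infty$. We have $\nu_\alpha(\Phi_*)<\infty$, because $s>1/2$ and $\Pi$ has an exponential tail. Dominated convergence shows that $\Gamma$ times the average tends to $\nu_\alpha(\Phi)$.

\emph{Case (c).} The critical slope has height $H(1+\eta)=\Gamma-\epsilon$. So $\epsilon$ has density $e^{-\eta}/H$ on $[-D,D]$, and $\eta\le2D/H\to0$. The length of the slope is $l=\chi+T_\eta$.

Place $m$ at $0$, with the critical slope on its right. The origin ranges over $[-\zeta,l]$, and $m_2=l+\zeta'$. The mirror configuration gives the second term of $\nu_c$. We have $\chi\le l\le\chi+T_1$, and $\chi^{-1}$, $\chi$ and $T_1$ have all moments. Dominated convergence in the variable $w$ again gives the limit $\nu_c(\Phi)$.

\emph{Error terms.} The same computations with $\Phi_*$ show that the $o(1)$ terms of (\ref{smooth}) and (\ref{phase}) contribute $o(1/\Gamma)$. The configurations with $l\le N^{-1/2}$ contribute at most
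\[
\frac{CK}\Gamma\,(\nu_a+\nu_b)\big(\Phi_*;\ l\le N^{-1/2}\big)\le\frac{CK}\Gamma\,N^{-(s-1/2)/2}=o(1/\Gamma).
\]
This proves (\ref{goal}), and hence Theorem 1. $\square$

\section{Explicit amplitudes}
\label{amplitudes}

\subsection{Non-arithmetic disorder: proof of Theorem 2}

Expanding (\ref{laplace}) gives the following moments:
\[
\begin{array}{c|ccc}
 &\hbox{first}&\hbox{second}&\hbox{third}\\ \hline
\zeta&1/2&5/12&61/120\\
\chi&1/6&7/180&31/2520\\
\Pi&1/3&2/45&4/315
\end{array}
\]
By (\ref{nu}), the integrals of $|u-u'|^n$ under $\nu_a,\nu_b,\nu_c$ are respectively
\[
\int l^n(1+l)\,\Pi(dl),\qquad \mathbb E\int l\,(l+\zeta+\zeta')^n\,\Pi(dl),\qquad 2\,\mathbb E[(\chi+\zeta)(\chi+\zeta')^n].
\]
For $n=1$ they equal $17/45$, $17/45$ and $41/45$. For $n=2$ they equal $18/315$, $172/315$ and $272/315$.

Theorem 1 with $f=\frac12(X_1-X_2)^2$ therefore gives (\ref{widthJ}) for both kinds of disorder, with
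\begin{equation}
J_\alpha=\int p_\alpha(1-p_\alpha)\,d\mu_\alpha .
\label{Jdef}
\end{equation}
For Lebesgue measure, $J_a=J_b=1$ and $J_c=\int_0^\infty(e^{-y}-e^{-2y})\,dy/y=\ln2$. This proves (\ref{width}). The choice $f=|X_1-X_2|$ gives (\ref{dist}). To obtain (\ref{tail}), bound the indicator above and below by Lipschitz functions, and note that $|u-u'|$ has no atoms under the $\nu_\alpha$.

For (\ref{aging}), the proof of Lemma 2 also gives the joint law at times $t$ and $\lfloor\theta t\rfloor$. In case (a), the two destinations are chosen independently at the two times. In case (b), the destination does not change. In case (c), it changes when the exponential escape time falls between the two times. We may thus apply (\ref{goal}) with $\Phi=(u-u')^2$, and with $g=2p_a(1-p_a)$, $g=0$ and $g=e^{-e^z}-e^{-\theta e^z}$ respectively. The integrals of these functions are $2$, $0$ and $\ln\theta$. $\square$

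As a check on the normalization, $\nu_c$ should be the jump rate of the valley bottom per unit of $\ln\Gamma$. The table gives $\nu_c(u'^2-u^2)=61/45$. This is indeed the derivative at $\Gamma=1$ of the second moment $\frac{61}{180}\Gamma^4$ of Kesten's law.

\subsection{Arithmetic disorder: proof of Theorem 3}

The Fourier transforms of the functions in (\ref{Jdef}) are
\[
\int p_a(1-p_a)\,e^{-i\kappa z}dz=\frac{\pi\kappa}{\sinh\pi\kappa},\qquad
\int p_c(1-p_c)\,e^{-i\kappa z}dz=(1-2^{i\kappa})\,\Gamma_{\rm E}(-i\kappa).
\]
Poisson summation in (\ref{mu}) then gives (\ref{J}).

Now let $\xi_x=\pm d$. Then $Z_*$ has the law of $Z$, and
\[
Z=Z(d)=\sum_{y\ge0}L_y\,e^{-dy},
\]
where $L_y$ counts the visits of $Y/d$ to $y$. The law of $(L_y)$ does not depend on $d$. The two halves of $Y/d$ are simple random walks conditioned to stay positive and non-negative respectively \cite{tanaka}. Each visits $y$ a geometric number of times, with mean at most $2(y+1)$. Thus $\|L_y\|_n\le Cn(y+1)$.

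We claim that $\psi(d)=\mathbb E\,Z(d)^{2\pi i/d}$ has only isolated zeros. Fix an interval $[d_0,d_1]\subset\,]0,\infty[$ and put $Q=Z(d_0/2)\ge1$. Then $\|Q\|_n\le Cn$.

Let $d\in[d_0,d_1]$, and let $w$ be complex with $|w-d|\le c/(1+\ln Q)$. If $C$ is large, the terms with $y>C(1+\ln Q)$ contribute at most $1/8$ in modulus to each of $Z(w)$ and $Z(d)$. If $c$ is small, the other terms satisfy $|e^{-(w-d)y}-1|\le1/4$. Since $Z(d)\ge1$, it follows that
\[
|Z(w)/Z(d)-1|\le1/2 .
\]
So $Z(w)^{2\pi i/w}$ is holomorphic on this disc. It is also bounded there by a deterministic constant, since $|w-d|\ln Z(d)\le c$.

Cauchy's inequality and the bound $\ln Q\le\ln n+Q/n$ show that $\psi$ is smooth, with
\[
|\psi^{(n)}(d)|\le C^{n+1}\,n!\;\mathbb E(1+\ln Q)^n\le(C'n\ln n)^n\qquad(n\ge2).
\]
By Denjoy's theorem \cite{denjoy}, a function obeying such bounds on an interval vanishes identically if it vanishes with all its derivatives at one point. An accumulation point of zeros in $]0,\infty[$ would therefore force $\psi\equiv0$. But $1\le Z(d)\le Z(1)$ for $d\ge1$, so $\psi(d)\to1$ as $d\to\infty$. The zeros of $\psi$ are thus isolated and form a bounded set.

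Exclude these zeros, and also the values $d=(\ln2)/j$ with $j\ge1$ an integer. The term $\kappa=2\pi/d$ of (\ref{J}) is then non-zero in each of $J_a,J_b,J_c$. Hence $J_a=J_b>1$, and $J_c$ is a non-constant continuous periodic function of $\ln t$ with mean $\ln2$. Every point of the circle is a limit point of $\ln t$ modulo $d$, so the ratio (\ref{widthJ}) has no limit. $\square$

\section{Conclusion}

The three rare events of the strong disorder approach account for the whole of the leading asymptotics of admissible observables. We have obtained the joint distribution of the positions and weights of the two sub-packets, for every environment satisfying Sinai's assumptions.

The positions are always universal. The weights are universal for non-arithmetic disorder. For arithmetic disorder they retain the free energy of the valley bottom modulo $d$. In the two-valued model this produces, for all strengths outside a discrete set, oscillations of the leading amplitude that never die out. Some exceptional strengths do exist: for $\omega_x\in\{1/3,2/3\}$ one has $d=\ln2$, and every oscillating term of (\ref{J}) vanishes. We have not determined whether $\psi$ has any zeros, and we have not treated the biased model.

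\end{document}
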